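\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rej}{\mathsf{Rej}}
\newcommand{\Coin}{\mathsf{Coin}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Perfect Sampling for Gibbs Point Processes\\ in Nearly Constant Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a perfect sampling algorithm for Gibbs point processes on $[0,1]^d$ with a repulsive pair interaction of range $2r$ and intensity of order $r^{-d}$. With one processor per cell of side $2r$ and a shared memory that allows concurrent access, its expected running time is $O(\log^*(1/r))$, where $\log^*$ is the iterated logarithm. With slightly more processors it is $O(1)$, and on a single processor it is $O(r^{-d})$, which is optimal. These bounds hold whenever the process has strong spatial mixing. The earlier parallel bound was $O(\log(1/r))$, at low intensity. The earlier sequential bound under strong spatial mixing had extra logarithmic factors, except for hard spheres. The results cover Strauss processes, penetrable spheres mixture models and area-interaction processes.
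\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Perfect sampling, Coupling from the past, Parallel algorithm, Strong spatial mixing, Hard-core process, Strauss process, Penetrable spheres mixture model}

\section{Introduction}
Gibbs point processes describe interacting particles in statistical physics and point patterns in spatial statistics. Such a process is specified by a density with respect to a Poisson point process (PPP), and the normalizing constant of the density is usually intractable. A \emph{perfect} sampler nevertheless stops almost surely and returns a configuration with exactly the target law. We study the cost of doing this on $S=[0,1]^d$ when the interaction range is $2r$ and the reference PPP has intensity $\kappa=\kappa_0/(\mathsf v_d r^d)$. Here $\mathsf v_d$ is the volume of the unit ball, $\kappa_0$ is fixed, and $r\to0$.

The classical perfect samplers for these processes use coupling from the past (CFTP), introduced by \citet{PW96}; see \citet{KM00}, \citet{FFG02} and \citet{Hub12}. Parallel samplers were obtained from the partial rejection sampling of \citet{GJL19}, by \citet{GJ21} for hard-core processes and by \citet{MK19} for general repulsive pair interactions. The main theorem of \citet{MK19} says that, for sufficiently small $\kappa_0$, their algorithm needs in expectation $O(\log(1/r))$ iterations, $O(r^{-d}\log(1/r))$ operations, and $O(\log(1/r))$ time when each cell of a partition of $S$ has its own processor.

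Later work enlarged the range of $\kappa_0$ for sequential algorithms. Building on \citet{FGY22}, \citet{AGPP23} showed that strong spatial mixing (SSM) gives a perfect sampler with expected time $O(r^{-d})$ for hard-core processes and $O(r^{-d}\log^{O(1)}(1/r))$ for other repulsive interactions. SSM was established at explicit intensities by \citet{MP22}, and at much higher ones by \citet{GJMPPS26}.

We improve both lines of work with one algorithm. Our contributions are the following.
\begin{itemize}
\item We construct a CFTP algorithm that uses only Poisson proposals and evaluations of the pair interaction. It is exact at every intensity and for every value of its two tuning parameters. It uses no partition function estimates and no Bernoulli factories.
\item Under a mixing condition implied by SSM, we show that its expected sequential running time is $O(r^{-d})$ for every finite-range repulsive pair interaction.
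\item Under the same condition, we show that its expected parallel running time is $O(\log^*(1/r))$ with one processor per cell. The time is $O(1)$ if the number of processors per cell is any fixed iterate of the logarithm of $1/r$.
\end{itemize}
These bounds are stated in Theorem~\ref{thm:main}. For planar hard-core processes they hold for all $\kappa_0\le1.88$. We know of no earlier perfect sampler for these processes with parallel time $o(\log(1/r))$ at any fixed $\kappa_0>0$. Like \citet{MK19}, we let processors communicate with one another in constant time. We formalize this by a shared memory with concurrent reads and writes, and our sublogarithmic bounds use this concurrency.

Sections~\ref{sec:notation} and~\ref{sec:spp} fix the notation, the processes and the mixing condition. Section~\ref{sec:par} describes the model of computation and a scheduling lemma. The algorithm is given in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:time}. Section~\ref{sec:ex} lists explicit ranges of intensity, and Section~\ref{sec:con} concludes.

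\section{Notation}
\label{sec:notation}
Throughout, $0<r\le1/2$ and $S(r)=[-2r,1+2r]^d$. The \emph{cell} $v\in\intg^d$ is the cube $2r(v+[0,1)^d)$, and we identify a set of cells with its union. Distances between cells, and between lattice points in general, are measured in the maximum norm of the indices. The number of cells meeting $S(r)$ is $n=\Theta(r^{-d})$. We put
\[
\lambda=\kappa(2r)^d=2^d\kappa_0/\mathsf v_d .
\]
The $k$-fold iterate of $\log_2$ is $\log^{(k)}$, and $\log^*x$ is the least $k\ge0$ with $\log^{(k)}x\le1$. The indicator of an event $A$ is $\mathbb I(A)$. The positive constants $c$ and $C$ may change from line to line. These constants, and those implicit in $O(\cdot)$, never depend on $r$ or on the number of processors.

\section{Spatial Point Processes}
\label{sec:spp}
A point has a position in $\reals^d$ and one of a fixed finite number of types. Under the reference law $\rho$, the points of type $i$ form a homogeneous PPP, either on $S$ or on $S(r)$, with intensity $\kappa_i=\kappa_0^{(i)}/(\mathsf v_dr^d)$. Different types are independent, and $\sum_i\kappa_0^{(i)}=\kappa_0$. The restriction of $\rho$ to a set of cells $\Lambda$ is $\rho_\Lambda$. The mean number of reference points in a cell is at most $\lambda$, and cells that miss $S(r)$ are always empty.

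\medskip\noindent
{\bf Gibbs point process:} Let $f$ be a symmetric measurable function of two points with values in $[0,\infty]$, which vanishes when their positions are at Euclidean distance at least $2r$. For finite configurations $\eta$ and $\tau$, let
\[
\mathcal U(\eta)=\sum_{\{x,y\}\subseteq\eta}f(x,y),\qquad
w(\eta\mid\tau)=\exp\Big(-\mathcal U(\eta)-\sum_{x\in\eta,\,y\in\tau}f(x,y)\Big).
\]
Then $0\le w\le1$ and $w(\varnothing\mid\tau)=1$. The target law $\mu$ has density proportional to $\e^{-\mathcal U}$ with respect to $\rho$. For a finite set of cells $\Lambda$ and any finite configuration $\tau$ outside $\Lambda$, let $\mu_\Lambda^\tau$ have density proportional to $w(\cdot\mid\tau)$ with respect to $\rho_\Lambda$. This is a version of the conditional law under $\mu$ of the points in $\Lambda$, given the points outside.

\medskip\noindent
{\bf Examples:} The \emph{Strauss process} has one type and $\e^{-f}=\gamma\in[0,1]$ at distances below $2r$. The case $\gamma=0$ is the \emph{hard-core process}. The \emph{penetrable spheres mixture} (PSM) model of \citet{WR70} has two types, with $f=\infty$ for points of different types at distance below $2r$ and $f=0$ otherwise. If type 1 lives on $S$ and type 2 on $S(r)$, then the type-1 points have density proportional to $\exp(-\kappa_2\mathsf{Vol}(\bigcup_{x\in\eta}\mathsf{Ball}(x,2r)))$. They form the \emph{area-interaction process}.

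\medskip\noindent
{\bf Spatial mixing:} For a cell $v\notin\Lambda$, a configuration $\eta$ in $v$ and a configuration $\tau$ outside $\Lambda\cup\{v\}$, define
\[
a(\eta;\Lambda,\tau)=\int w(\eta\mid\xi\cup\tau)\,\mu_\Lambda^\tau(\dd\xi).
\]
Let $\delta(\ell)$ be the supremum of $|a(\eta;\Lambda,\tau)-a(\eta;\Lambda,\tau')|$ over all $r,v,\Lambda,\eta$ and all $\tau,\tau'$ that agree on the cells within distance $\ell$ of $v$. Our running time bounds assume that
\begin{equation}
\label{eq:mix}
\liminf_{\ell\to\infty}\ \ell^{d(d+1)}\,\delta(\ell)=0 .
\end{equation}

To compare this with SSM, suppose that there is one type and $f(x,y)=\phi((x-y)/2r)$ for a fixed function $\phi$. After rescaling by $1/(2r)$, the potential is $\phi$ and the intensity is $\lambda$. For a measurable function $\alpha\ge0$ on a bounded set $B$, let $\mu_{B,\alpha}$ be the Gibbs law with potential $\phi$ whose reference PPP has intensity $\alpha$. Following \citet{MP22}, $\phi$ has \emph{SSM up to $\lambda$} if, for all bounded measurable $B'\subseteq B$ and all $\alpha,\alpha'\le\lambda$, the projections of $\mu_{B,\alpha}$ and $\mu_{B,\alpha'}$ to $B'$ are at total variation distance at most
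\[
C\,\mathsf{Vol}(B')\exp\big(-c\,\mathsf{Dist}(B',\operatorname{supp}(\alpha-\alpha'))\big).
\]
Here $\mathsf{Dist}$ is the Euclidean distance between sets.

For the general model, let $A_{ij}$ be the supremum, over $r$ and over points $x$ of type $i$, of $\kappa_j\int_{\reals^d}(1-\e^{-f(x,(y,j))})\,\dd y$. Part (b) of the next lemma adapts the contraction argument of \citet{MP22} to several types.

\begin{lemma}
\label{lem:mix}
We have $\delta(\ell)\le C\e^{-c\ell}$, and hence \eqref{eq:mix}, in each of the following cases:
\begin{itemize}
\item[(a)] there is one type, $f(x,y)=\phi((x-y)/2r)$, and $\phi$ has SSM up to $\lambda$;
\item[(b)] the spectral radius of the matrix $A$ is less than $\e$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ell\ge2$, and take $v,\Lambda,\eta,\tau,\tau'$ as in the definition of $\delta(\ell)$. The law $\mu_\Lambda^\tau$ is a Gibbs law whose intensity function $\alpha_\tau$ is the reference intensity on $\Lambda$ multiplied by $\exp(-\sum_{x\in\tau}f(x,\cdot))$. The functions $\alpha_\tau$ and $\alpha_{\tau'}$ agree on the cells within distance $\ell-1$ of $v$.

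(a) The function $\xi\mapsto w(\eta\mid\xi\cup\tau)\in[0,1]$ is the same for $\tau$ and $\tau'$, and it depends only on the points in the cells adjacent to $v$. After rescaling, these cells have volume at most $3^d$ and are at distance at least $\ell-2$ from the support of $\alpha_\tau-\alpha_{\tau'}$. The claim follows from SSM.

(b) Integrals over points below include a sum over types. For a function $\alpha$ between zero and the reference intensity, put
\[
Z(\alpha)=\sum_{k\ge0}\frac1{k!}\int\prod_{i=1}^k\alpha(x_i)\,\e^{-\mathcal U(\{x_1,\dots,x_k\})}\,\dd x_1\cdots\dd x_k,
\qquad \pi_\alpha(x)=\frac{Z(\alpha\,\e^{-f(x,\cdot)})}{Z(\alpha)}\in(0,1].
\]
For measurable $0\le h\le1$, differentiating $\log Z(\alpha(1-th))$ in $t$ and integrating gives
\begin{equation}
\label{eq:interp}
\frac{Z(\alpha(1-h))}{Z(\alpha)}=\exp\Big(-\int_0^1\!\!\int\alpha(y)h(y)\,\pi_{\alpha(1-th)}(y)\,\dd y\,\dd t\Big).
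\end{equation}
Let $\Delta_k(i)\le1$ be the supremum of $(\sqrt{\pi_\alpha(x)}-\sqrt{\pi_{\alpha'}(x)})^2$ over $r$, over $x$ of type $i$, and over $\alpha,\alpha'$ that agree on the cells within distance $k$ of the cell of $x$.

Take $k\ge1$ and $h=1-\e^{-f(x,\cdot)}$, so that $\alpha h=\alpha'h$. By \eqref{eq:interp}, $\sqrt{\pi_\alpha(x)}=\exp(-\|\psi\|^2/2)$, where $\psi(t,y)=\sqrt{\pi_{\alpha(1-th)}(y)}$ and the norm is that of $L^2(\alpha h\,\dd y\,\dd t)$. The map $u\mapsto\e^{-u^2/2}$ has Lipschitz constant $\e^{-1/2}$. The triangle inequality in $L^2$ therefore gives
\[
\Delta_k(i)\le\e^{-1}\sum_jA_{ij}\Delta_{k-1}(j),
\]
so $\Delta_k$ decays exponentially.

Finally, take $h=1-\exp(-\sum_{x\in\eta}f(x,\cdot))$. Then $a(\eta;\Lambda,\tau)=w(\eta\mid\tau)Z(\alpha_\tau(1-h))/Z(\alpha_\tau)$. Moreover $w(\eta\mid\tau)=w(\eta\mid\tau')$, and $\alpha_\tau h=\alpha_{\tau'}h$ is supported on the cells adjacent to $v$ and has integral at most $3^d\lambda$. By \eqref{eq:interp}, $\delta(\ell)\le2\cdot3^d\lambda\max_i\sqrt{\Delta_{\ell-2}(i)}$.
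\end{proof}

\section{Parallel Computation}
\label{sec:par}
We use a parallel random access machine with concurrent reads and writes (CRCW PRAM). Synchronous processors share a memory that is initially zero. When several processors write to one location, an arbitrary one succeeds. The following operations take unit time:
\begin{itemize}
\item a memory access, or a standard word operation on integers of $O(\log n)$ bits;
\item drawing a uniform number, a reference point in a given cell, or a Poisson variable of mean at most $\lambda$;
\item evaluating $\e^{-f(x,y)}$ for one pair of points, or comparing two real numbers.
\end{itemize}
In particular, handling a cell that contains many points is not a unit-time operation. The conjunction or disjunction of $m$ bits takes $O(1)$ time with $m$ processors, and finding the first nonzero bit takes $O(1)$ time with $m^2$ processors.

Random variables are drawn when first needed and are then stored. The processors that ask for a new variable elect one of themselves by writing their identifiers, and only the winner draws it. We may therefore reason as if all variables had been drawn in advance.

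We will have many tasks, a few of which need many processors. The next lemma assigns processors to them. Its method is the log-star allocation technique of \citet{GMV91} and \citet{BH95}. We include a proof because the sizes of our tasks are not known beforehand.

For $g=2^u$ put $g^+=2^{2^{\lfloor u^{1/3}\rfloor}}$. Fix a power of two $g_*\ge32$ such that all powers of two $g\ge g_*$ satisfy
\begin{equation}
\label{eq:g}
g^+\ge2g,\qquad (g^+)^+\ge2^g,\qquad \frac1{\lfloor\sqrt g\rfloor!}+5\cdot2^{-g}\le(g^+)^{-7}.
\end{equation}
A \emph{task} has one processor of its own and an unknown \emph{demand}. A team of $g$ processors can attempt the task in $O(1)$ time, and the attempt succeeds if $g$ is at least the demand.

\begin{lemma}
\label{lem:sched}
Let $N$ and $g_0\ge g_*$ be powers of two, and let $g_{j+1}=g_j^+$. Suppose that tasks occupy distinct positions of an array of length $N$. There is a randomized procedure that uses $N/g_0$ additional processors, always stops in time $O(1+\max\{0,\log^*N-\log^*g_0\})$, and has the following property. If
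\begin{equation}
\label{eq:load}
\#\{\text{tasks}\}\le N/g_0^7,\qquad \#\{\text{tasks with demand}>g_j\}\le N/g_{j+1}^7\quad\text{for all }j\ge0,
\end{equation}
then it completes all tasks with probability at least $1-2/g_0$.
\end{lemma}
\begin{proof}
We run stages $j=0,1,\dots$ as long as $g_j^6\le N$. Each stage takes $O(1)$ time, so the time bound follows from $g_{j+2}\ge2^{g_j}$.

In stage $j$, write $g=g_j$ and view the array as a matrix with $g^6$ rows and $N/g^6$ columns. Rotate each row by an independent uniform cyclic shift, and give $g^5$ additional processors to each column. The unfinished tasks in a column have distinct row numbers, each with six digits in base $g$. A task takes its first digit as its \emph{name}. The following round is then repeated five times. Each task marks the pair (name, next digit) in a table of $g^2$ entries belonging to its column. The column draws $g$ independent uniform maps from the table to $\{0,\dots,g-1\}$ and selects one that is injective on the marked entries. If there is none, the column gives up for this stage. Otherwise the image of a task's entry is its new name. Checking all pairs of entries under all maps takes $g^5$ processors.

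After five successful rounds, the tasks in the column have distinct names. Each name is associated with its own team of $g$ of the column's processors, and this team attempts the task.

Let $Y_j$ be the number of unfinished tasks before stage $j$. Condition on the past and suppose that $Y_j\le N/g^6$. Given the shift of one task's row, the number of other unfinished tasks in its column is a sum of independent indicators with total mean at most $1$. It is at least $\lfloor\sqrt g\rfloor$ with probability at most $1/\lfloor\sqrt g\rfloor!$. In a column with at most $\sqrt g$ tasks, each map is injective on the marked entries with probability at least $1/2$. By \eqref{eq:g}, a given task is left without a team with probability at most $g_{j+1}^{-7}$.

Together with \eqref{eq:load}, this bounds the conditional mean of $Y_{j+1}$ by $2N/g_{j+1}^7$. So $Y_{j+1}\le N/g_{j+1}^6$, except with probability at most $2/g_{j+1}$. These probabilities sum to at most $2/g_0$. Outside the exceptional events, $Y_j<1$ at the first $j$ with $g_j^6>N$.
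\end{proof}

\section{Perfect Sampling for Gibbs Point Processes}
\label{sec:alg}
We apply CFTP to heat-bath updates of large regions, as \citet{Spi20} does for lattice models, and we explore only the part of the past that affects the output, as \citet{FFG02} do. The difficulty in the continuum is to couple uncountably many boundary conditions without knowing any normalizing constant.

Two observations overcome this. First, a rejection sampler can only output one of the proposals up to the first empty one, so it maps all states to a finite list. This idea is related to the rejection coupler of \citet{MG98}. Second, an acceptance probability may be replaced by an unbiased estimate, as in pseudo-marginal methods \citep{AR09}. An average of many estimates is accurate on the whole finite list at once, and this makes the update coalesce.

\subsection{The local update}
The algorithm has two integer parameters $\ell,M\ge1$. Colour the cells with colours $1,\dots,K$, where $K=(2\ell+2)^d$, according to their residues modulo $2\ell+2$. Let $\Lambda_v$ be the set of cells within distance $\ell$ of $v$ whose colour is greater than that of $v$.

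We use two subroutines. The first, $\Coin(\eta\mid\tau)$, takes an independent uniform variable for each pair $\{x,y\}$ occurring in $w(\eta\mid\tau)$. It returns $1$ if each variable is at most the corresponding $\e^{-f(x,y)}$, and $0$ otherwise. Its mean is $w(\eta\mid\tau)$. Only pairs in equal or adjacent cells need to be examined. The second, $\Rej(\Lambda,\tau)$, draws proposals $\xi\sim\rho_\Lambda$ until $\Coin(\xi\mid\tau)=1$ and returns the last proposal. Its output has law $\mu_\Lambda^\tau$.

\medskip
\begin{algorithm}[H]
\caption{Update at the cell $v$}
\label{alg:update}
$\tau\leftarrow$ the current configuration outside $\Lambda_v\cup\{v\}$\;
\For{$i=1,2,\dots$}{
 Draw $\eta_i\sim\rho_{\{v\}}$ and $U_i$ uniform on $(0,1)$\;
 \For{$j=1,\dots,M$}{
  $\xi_{ij}\leftarrow\Rej(\Lambda_v,\tau)$ and $I_{ij}\leftarrow\Coin(\eta_i\mid\xi_{ij}\cup\tau)$\;
 }
 \If{$U_i\le M^{-1}\sum_{j}I_{ij}$}{
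  Replace the points in $v$ by $\eta_i$ and those in $\Lambda_v$ by $\Rej(\Lambda_v,\tau\cup\eta_i)$, and stop\;
 }
}
\end{algorithm}

\begin{lemma}
\label{lem:heat}
Algorithm~\ref{alg:update} draws the new configuration from $\mu^\tau_{\Lambda_v\cup\{v\}}$. Hence it preserves $\mu$.
\end{lemma}
\begin{proof}
Given $\eta_i$, trial $i$ is accepted with probability $a(\eta_i;\Lambda_v,\tau)$. So the accepted proposal has density proportional to $a(\cdot\,;\Lambda_v,\tau)$ with respect to $\rho_{\{v\}}$. Since $w(\eta\cup\xi\mid\tau)=w(\xi\mid\tau)\,w(\eta\mid\xi\cup\tau)$, this is the marginal of $\mu^\tau_{\Lambda_v\cup\{v\}}$ on $v$. The last step draws the remaining points from their conditional law.
\end{proof}

To run one update from several states, we fix its randomness in advance and call it the \emph{seed}. The seed consists of the sequence $(\eta_i,U_i)$, a list of proposals for each pair $(i,j)$, one more list for the last step, and a separate array of uniform variables for each possible call of $\Coin$. The points of a cell are stored in the order in which they were generated, and the arrays refer to a point by its cell and its rank there.

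An empty proposal is always accepted. Hence the accepted index is at most
\[
G=\min\{i:\eta_i=\varnothing\},
\]
whatever $\tau$ is. The variable $G$ is geometric with mean at most $\e^\lambda$. In the same way, each of the $MG+1$ relevant lists can be cut at its first empty proposal. The \emph{size} of the seed is the maximum of $G$, the lengths of these cut lists, and the numbers of points that $\eta_1,\dots,\eta_G$ and the listed proposals have in a single cell. A union bound over $O(s^2)$ geometric and Poisson variables with bounded means gives
\begin{equation}
\label{eq:size}
\pp(\text{size}>s)\le C\e^{-cs}.
\end{equation}

\subsection{Coupling from the past}
A \emph{sweep} performs the updates at all cells of colour $1$, then at all cells of colour $2$, and so on. Only $O(n)$ of these updates involve a cell that meets $S(r)$. The update at $v$ reads cells within distance $\ell+1$ of $v$ and writes to cells within distance $\ell$, so updates of one colour do not interfere. We number the sweeps backwards in time: sweep $t+1$ precedes sweep $t$, and sweep $0$ is the last. Every pair $(v,t)$ has an independent seed, with first empty index $G_{v,t}$.

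After its own update, a cell is not changed for the rest of the sweep. So at the end of sweep $t$, the content of $v$ is described by an index in $\{1,\dots,G_{v,t}\}$.

Let $R=(2\ell+2)^{d+1}$. Group the cells into cubic \emph{blocks} of $R^d$ cells, indexed by $b\in\intg^d$, and let $\bar b$ be the union of the $3^d$ blocks within distance $1$ of $b$. A \emph{site} is a pair $z=(b,t)$ with $t\ge0$. Its \emph{parents} are the $3^d$ sites $(b',t+1)$ with $b'\subseteq\bar b$. Its set of \emph{labels} is
\[
\mathcal L_z=\prod_{v\in b}\{1,\dots,G_{v,t}\}.
\]
A label describes the content of $b$ at the end of sweep $t$. Let $\sigma_z$ be the largest size of a seed of a cell of $\bar b$ in sweeps $t$ and $t+1$. It satisfies a bound of the form \eqref{eq:size}.

\begin{lemma}
\label{lem:table}
The label produced at $z=(b,t)$ is a function $F_z$ of the labels of its parents, and $F_z$ is determined by the seeds of the cells of $\bar b$ in sweeps $t$ and $t+1$. Given $s\ge2$, one can decide whether $\sigma_z\le s$, and if so tabulate $F_z$, in $O(1)$ time with $s^{O(1)}$ processors. One processor can tabulate $F_z$ in time $(1+\sigma_z)^{O(1)}$.
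\end{lemma}
\begin{proof}
After the updates of one colour, the content of a cell is determined by the previous contents and the seeds within distance $2\ell+1$. Since $K(2\ell+1)\le R$, the result of the sweep on $b$ is unchanged if we empty the cells outside $\bar b$ at the start and omit the updates at those cells. This proves the first claim.

To decide whether $\sigma_z\le s$, inspect the point counts of the first $s$ proposals in each of $O(s)$ lists. If $\sigma_z\le s$, there are at most $s^{(3R)^d}$ inputs to $F_z$, and we treat them simultaneously. Each input requires $(3R)^d=O(1)$ updates. Within an update, evaluate the coins of all proposals in the lists $(i,j)$ at once; each is a conjunction of $O(s^2)$ comparisons. Then find the first accepted proposal in each list, evaluate all $I_{ij}$, add $M=O(1)$ bits for each $i$, and find the first accepted $i$. The last list is handled in the same way. This is a bounded number of parallel steps. One processor can generate the cut lists, read off $\sigma_z$, and simulate these steps.
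\end{proof}

Call a site $z$ \emph{good} if $F_z$ is constant, and \emph{bad} otherwise. The \emph{cone} $\Gamma_b$ is the smallest set of sites that contains the \emph{root} $(b,0)$ and all parents of each of its bad members.

\medskip
\begin{algorithm}[H]
\caption{Perfect sampling}
\label{alg:main}
\ForEach{block $b$ that meets $S(r)$}{
 Explore $\Gamma_b$ from its root, tabulating $F_z$ at each site\;
 In decreasing order of $t$, give each good site of $\Gamma_b$ its constant label, and give each bad site $z$ the value of $F_z$ at the labels of its parents\;
 Output the configuration in $b$ described by the label of the root\;
}
\end{algorithm}
\medskip

All blocks use the same seeds. A \emph{certificate} for $b$ is an assignment of labels to finitely many sites that obeys three rules:
\begin{itemize}
\item[(C1)] the root is labelled;
\item[(C2)] each labelled good site $z$ carries the constant value of $F_z$;
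\item[(C3)] each labelled bad site $z$ has all its parents labelled, and carries the value of $F_z$ at their labels.
\end{itemize}
Algorithm~\ref{alg:main} constructs a certificate on $\Gamma_b$.

\begin{lemma}
\label{lem:exact}
For all $\kappa_0$, $\ell$ and $M$, Algorithm~\ref{alg:main} stops almost surely and its output has law $\mu$. All certificates for $b$ give the same label to the root.
\end{lemma}
\begin{proof}
Independently for each $t$, we have $G_{v,t}=1$ for all $v$ with probability at least $\e^{-\lambda n}$. In that case every site of sweep $t$ is good. So all cones are almost surely finite.

Take a certificate whose sites have $t\le T$, and run the sweeps $T+1,T,\dots,0$ from any configuration. By downward induction on $t$, the run produces the certificate's label at every labelled site. This proves the last claim.

Now start the run from a sample of $\mu$ that is independent of the seeds. By Lemma~\ref{lem:heat}, its final state has law $\mu$. This state equals the output of Algorithm~\ref{alg:main} whenever all the explored cones lie in $\{t\le T\}$. The probability of that event tends to one as $T\to\infty$.
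\end{proof}

\section{Running Time Analysis}
\label{sec:time}
In the parallel implementation, the output consists of the number of points in each cell and the location of these points in memory.

\begin{theorem}
\label{thm:main}
Suppose that \eqref{eq:mix} holds. Then there are $\ell$ and $M$, not depending on $r$, for which the perfect sample produced by Algorithm~\ref{alg:main} has the following properties as $r\to0$.
\begin{itemize}
\item[(i)] The expected number of sweeps whose seeds Algorithm~\ref{alg:main} reads is $O(\log(1/r))$.
\item[(ii)] One processor computes the sample in expected time $O(r^{-d})$.
\item[(iii)] With $n$ processors, one per cell, it can be computed in expected time $O(\log^*(1/r))$.
\item[(iv)] More generally, with $P$ processors, where $n\le P\le n^2$, it can be computed in expected time
\[
O\big(1+\log^*n-\log^*(P/n)\big).
\]
In particular, for each fixed $k\ge1$, expected time $O(1)$ is attained with $O(r^{-d}\log^{(k)}(1/r))$ processors.
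\end{itemize}
\end{theorem}

The proof needs three more lemmas. The first shows that bad sites are rare, so that most cones are small. The second evaluates a cone of known size $s$ in constant time, with a number of processors that is subexponential in $s$. The third finds a bound on the size with far fewer processors.

\begin{lemma}
\label{lem:bad}
Every site is bad with probability at most
\[
p=(3R)^d\,\e^\lambda\Big(\delta(\ell)+\sqrt{2\lambda(3R)^d/M}\Big).
\]
\end{lemma}
\begin{proof}
Let $z=(b,t)$ and condition on the seeds of sweep $t+1$. The function $F_z$ has $J=\prod_{v\in\bar b}G_{v,t+1}$ inputs. For each input $x$, run the whole of sweep $t$ from the configuration that $x$ describes, with the cells outside $\bar b$ empty. Let $E_k$ be the event that, at every cell of colour $k$ within $(K-k)\ell$ cells of $b$, all $J$ runs accept the same index. On $E_1\cap\dots\cap E_K$ the site is good.

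Condition also on the seeds of sweep $t$ with colours below $k$, and suppose that $E_1,\dots,E_{k-1}$ hold. Let $v$ be a cell of colour $k$ within $(K-k)\ell$ cells of $b$. The boundary conditions $\tau_x$ that the runs present to the update at $v$ are now fixed, and the seed of this update is independent of the conditioning. A cell within distance $\ell$ of $v$ and outside $\Lambda_v\cup\{v\}$ has some colour $k'<k$, and it lies within $(K-k+1)\ell\le(K-k')\ell$ cells of $b$. It has not changed since its own update, so by $E_{k'}$ it has the same content in all runs. Thus the $\tau_x$ agree within distance $\ell$ of $v$.

Consider trial $i$, and let $\bar I_x$ be the average $M^{-1}\sum_jI_{ij}$ computed with $\tau_x$. Given $\eta_i$, this is an average of $M$ independent Bernoulli variables with mean $a_x=a(\eta_i;\Lambda_v,\tau_x)$, and any two of these means differ by at most $\delta(\ell)$. Hoeffding's lemma gives $\ee[\e^{u(\bar I_x-a_x)}\mid\eta_i]\le\e^{u^2/(8M)}$ for real $u$. Summing over $x$ and using Jensen's inequality, we get
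\[
\ee\max_x(\bar I_x-a_x)\le\inf_{u>0}\Big(\frac{\log J}{u}+\frac u{8M}\Big)=\sqrt{\frac{\log J}{2M}},
\]
and the same bound holds for $a_x-\bar I_x$. The runs can decide differently at trial $i$ only if $U_i$ lies between $\min_x\bar I_x$ and $\max_x\bar I_x$. This has probability at most $\delta(\ell)+\sqrt{2(\log J)/M}$.

The event $\{G_{v,t}\ge i\}$ is independent of trial $i$. Summing over $i$, the runs accept different indices at $v$ with probability at most $\e^\lambda(\delta(\ell)+\sqrt{2(\log J)/M})$. We now sum over the first colour $k$ for which $E_k$ fails and over the cells $v$ of that colour. There are at most $(3R)^d$ such cells in total. Finally, Jensen's inequality gives $\ee\sqrt{\log J}\le\sqrt{\log\ee J}\le\sqrt{\lambda(3R)^d}$.
\end{proof}

Put $D=3^{d+1}$ and $\theta=1/(\e D^4)$. Since $R^d=(2\ell+2)^{d(d+1)}$, condition \eqref{eq:mix} lets us choose first $\ell$ and then $M$ so that $p\le\theta^D$. We fix this choice from now on.

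By Lemma~\ref{lem:table}, distinct sites that are congruent modulo $3$ in all $d+1$ coordinates depend on disjoint sets of seeds. Among any $j$ sites, at least $j/D$ are congruent. Hence
\begin{equation}
\label{eq:allbad}
\pp(j\text{ given sites are all bad})\le\theta^j .
\end{equation}
Call two sites adjacent if they are at distance $1$ in $\intg^{d+1}$. A site has at most $D-1$ neighbours. A connected set of $j$ sites can be traversed by a closed walk of $2(j-1)$ steps, so at most $D^{2j}$ such sets contain a given site. The bad sites of $\Gamma_b$, if there are any, form a connected set containing the root. Therefore
\begin{equation}
\label{eq:cone}
\pp(\Gamma_b\text{ has at least }j\text{ bad sites})\le(D^2\theta)^j\le\e^{-j}.
\end{equation}

For a fixed block $b$, let $Q_s$ be the set of sites within distance $s$ of the root. Then $|Q_s|\le Ds^{d+1}$. Say that an integer $s\ge2$ is \emph{valid} for $b$ if $|\Gamma_b|\le s$ and $\sigma_z\le s$ for all $z\in Q_s$. In that case $\Gamma_b\subseteq Q_s$. The next proof guesses the values on a small separator and checks the pieces independently, a device that goes back to \citet{Nep70} and \citet{Val77}.

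\begin{lemma}
\label{lem:eval}
Let $\beta=(d+2)/(d+3)$. There is a constant $C_0$ such that, given a valid $s$, the label of the root can be computed in $O(1)$ time with $C_0\,2^{s^\beta}$ processors.
\end{lemma}
\begin{proof}
Tabulate $F_z$ for all $z\in Q_s$. Let $h=\lceil s^{1/(d+2)}\rceil\ge2$. For $o\in\{0,\dots,h-1\}$, the \emph{wall} $W_o$ is the set of sites with some coordinate congruent to $o$ or $o+1$ modulo $h$. A \emph{box} is a product of $d+1$ integer intervals of the form $[o+jh,\,o+(j+1)h+1]$ with $j\in\intg$. Distinct boxes meet only in $W_o$. A site and its parents take at most three consecutive values in each coordinate, so some box contains them all. Each site lies in at most $2(d+1)$ of the $h$ walls. Hence, for some $o$,
\[
|\Gamma_b\cap W_o|\le m:=\lfloor2(d+1)s/h\rfloor .
\]

A \emph{guess} consists of an offset $o$ and a list of at most $m$ distinct sites of $W_o\cap Q_s$, each with a label. All other wall sites, and all sites outside $Q_s$, are declared unlabelled. A box \emph{accepts} the guess if it has a partial labelling that agrees with these declarations and with the list, and that satisfies every instance of (C1)--(C3) involving only sites of the box.

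If all boxes that meet $Q_s$ accept a guess, then their labellings agree on overlaps and together form a certificate. Conversely, the certificate on $\Gamma_b$ gives a guess that all boxes accept. By Lemma~\ref{lem:exact}, the correct label can be read from any accepting labelling of a box containing the root, under any guess that all boxes accept.

We examine all triples (guess, box, partial labelling of the box) simultaneously. A site has at most $s^{R^d}$ labels and a box has $(h+2)^{d+1}$ sites. So a triple can be encoded by a string of length
\[
O\big((m+(h+2)^{d+1})\log s\big)=O\big(s^{(d+1)/(d+2)}\log s\big)
\]
bits, divided into fields of fixed width. To each string we assign $s^{O(1)}$ processors. They check in $O(1)$ time that the string encodes a triple and that the labelling is accepting. A disjunction over labellings, a conjunction over boxes and a concurrent write over guesses finish the computation. The processor bound follows because $(d+1)/(d+2)<\beta$.
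\end{proof}

To find a valid $s$, we do not follow the cone. We bound the number of nearby sites that lie in bad clusters of at least logarithmic size, and we certify this bound by hashing in the manner of \citet{Sip83}. Fix a power of two $s_0\ge4$ with $s_0\ge2D\log_2s_0$.

\begin{lemma}
\label{lem:test}
For every $s=2^k\ge s_0$ there is a randomized test, using $O(1)$ time and $2^{O(k^2)}$ processors, that passes only if $s$ is valid for $b$. The probability that it does not pass, taken over the seeds and its own randomness, is at most $C\exp(-cs/\log s)$.
\end{lemma}
\begin{proof}
Let $m=\lfloor s/(2kD)\rfloor\ge1$. The test has three steps.
\begin{enumerate}
\item Fail unless $\sigma_z\le s$ for all $z\in Q_s$. Then tabulate each $F_z$ and find the bad sites of $Q_s$.
\item \emph{Mark} each site that belongs to a connected set of $k$ bad sites of $Q_s$. To do so, examine all $|Q_s|^k=2^{O(k^2)}$ sequences of $k$ sites. For each, check that its sites are distinct and bad, and that each site after the first is adjacent to an earlier one.
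\item Make $s$ independent trials in parallel. A trial draws $k$ independent uniform maps from $Q_s$ to $\{1,\dots,2m\}$. It succeeds if every marked site has, under at least one of the maps, an image that it shares with no other marked site. Pass if some trial succeeds.
\end{enumerate}
The time and processor bounds follow from Lemma~\ref{lem:table}.

Suppose that the test passes. A successful trial assigns a different pair (map, image) to each marked site, so at most $2mk$ sites are marked. If $\Gamma_b$ had more than $2mk$ bad sites, it would contain a connected set of $2mk+1\ge k$ bad sites including the root. This set would lie in $Q_s$ and all its sites would be marked, a contradiction. Thus $|\Gamma_b|\le1+3^d\cdot2mk\le1+s/3\le s$, and $s$ is valid.

We now bound the probability of failure. By \eqref{eq:size}, step 1 fails with probability at most $C\e^{-cs}$.

Each connected component of the marked set has at least $k$ sites. A set of $j$ sites with this property is described by at most $j/k$ starting sites and one word of length $2j$ over $D$ symbols. Indeed, a component with $i$ sites contributes a walk of $2(i-1)$ steps followed by two stop symbols. Since $|Q_s|^{1/k}\le D\,2^{d+1}\le D^2$, the number of such sets is at most $D^{2j}|Q_s|^{j/k}\le D^{4j}$. By \eqref{eq:allbad}, more than $m$ sites are marked with probability at most $\sum_{j>m}(D^4\theta)^j\le\e^{-m}$.

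If at most $m$ sites are marked, a given map isolates a given marked site with probability at least $1/2$. A trial then fails with probability at most $m2^{-k}\le1/2$, and all trials fail with probability at most $2^{-s}$. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma_b$ contains a site at distance $j$ from the root, then it has at least $j$ bad sites. By \eqref{eq:cone}, this has probability at most $\e^{-j}$.

(i) Let $T$ be the largest time coordinate in any of the at most $n$ cones. The algorithm reads seeds from $T+2$ sweeps, and $\ee T\le\sum_{j\ge1}\min\{1,n\e^{-j}\}\le\log n+2$.

(ii) By Lemma~\ref{lem:table}, block $b$ costs at most $\sum_z(1+\sigma_z)^C\,\mathbb I(z\in\Gamma_b)$. The Cauchy--Schwarz inequality and \eqref{eq:size} bound the mean of this sum by $C\sum_{j\ge0}(2j+1)^{d+1}\e^{-j/2}=O(1)$. Summing over the blocks gives $O(n)$.

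Part (iii) is the case $P=n$ of (iv), which we prove in three steps.

\emph{The tasks.} The random maps of each test are stored like the seeds, so a repeated test gives the same answer. Let $s_b$ be the least power of two $s\ge s_0$ whose test passes for $b$. By Lemma~\ref{lem:test}, $s_b$ is almost surely finite, it is valid, and
\begin{equation}
\label{eq:sb}
\pp(s_b>s)\le C\exp(-cs/\log s)\qquad\text{for all real }s\ge2.
\end{equation}
For a suitable constant $C_1$, a team of $2^u$ processors can simultaneously run all tests with $s=2^k$ and $C_1k^2\le u$, and select the first that passes. So finding $s_b$ is a task with demand $\omega_b=2^{C_1(\log_2s_b)^2}$. By \eqref{eq:sb},
\begin{equation}
\label{eq:omega}
\pp(\omega_b>2^u)\le C\exp\big(-2^{c\sqrt u}\big).
\end{equation}
Once $s_b$ is known, Lemma~\ref{lem:eval} makes finding the output in $b$ a task with demand $C_02^{s_b^\beta}$.

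\emph{The schedule.} Increase $g_*$ so that $g_*\ge C_0$. Let $g$ be the larger of $g_*$ and the greatest power of two not exceeding $(P/n)^{1/7}$. Then $ng^7=O(P)$ and $\log^*g\ge\log^*(P/n)-O(1)$. Put $g_0=g$, $g_{j+1}=g_j^+$ and $g(s)=g\,s\,2^{\lceil s^\beta\rceil}$. For a power of two $N\ge P$, a \emph{pass of width $N$} has two phases.
\begin{enumerate}
\item Apply Lemma~\ref{lem:sched}, with initial team size $g$, to the tasks of finding the $s_b$.
\item Simultaneously for all powers of two $s\ge s_0$ with $g(s)^6\le N$, apply Lemma~\ref{lem:sched}, with initial team size $g(s)$, to the tasks of finding the outputs of the blocks with $s_b=s$. Each value of $s$ has its own array of length $N$. Its additional processors are taken from those with indices in $[N/s,2N/s)$.
\end{enumerate}
In phase 2, no demand exceeds the initial team size. Hence \eqref{eq:load} holds in all these applications, and every value $s_b$ is included in phase 2, as soon as $N$ is at least
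\[
L=ng^7+\sum_bg(s_b)^7+\sum_b\sum_{j\ge0}g_{j+1}^7\,\mathbb I(\omega_b>g_j).
\]
Given the seeds and the maps of the tests, a pass of width $N\ge L$ therefore fails with probability at most $2/g+\sum_s2/g(s)\le4/g\le1/8$.

Since $\beta<1$, \eqref{eq:sb} shows that $g(s_b)^7$ has $L^2$ norm $O(g^7)$. By \eqref{eq:omega}, for each $b$ the sum over $j$ has $L^2$ norm at most
\[
\sum_{u\ge1}2^{7\cdot2^{u^{1/3}}}\,C\exp\big(-\tfrac12\,2^{c\sqrt u}\big)<\infty .
\]
Minkowski's inequality now gives $\ee L^2=O(n^2g^{14})=O(P^2)$. No independence between blocks is needed here.

Let $N_0$ be the least power of two that is at least $P$. We run passes of widths $N_i=2^iN_0$ for $i=0,1,\dots$, until one of them produces the output of every block. This is detected by one conjunction. All passes use the same seeds and the same test maps, and only the random choices in Lemma~\ref{lem:sched} are renewed. The result is therefore exactly the output of Algorithm~\ref{alg:main}, and the repetition introduces no bias.

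\emph{The time.} Put $t_0=1+\log^*n-\log^*(P/n)\ge1$. Since $P\le n^2$, we have $\log^*N_i\le\log^*n+i+O(1)$. So pass $i$ takes $O((1+i)t_0)$ steps on $O(N_i)$ processors, with integers of $O(i+\log n)$ bits. Simulating it on $P$ processors takes time $O(2^i(1+i)^Ct_0)=O(4^it_0)$.

Let $i_0$ be the least $i$ with $N_i\ge L$, so that $2^{i_0}\le1+2L/P$. Given the seeds and the test maps, the expected total time is at most
\[
Ct_0\Big(\sum_{i\le i_0}4^i+\sum_{j\ge1}4^{i_0+j}\,8^{-j}\Big)\le Ct_0(1+L/P)^2 .
\]
Its mean is $O(t_0)$, as claimed. For $P=n\lceil\log^{(k)}n\rceil$ and large $n$ we have $t_0\le k+1$, which gives the last assertion of (iv).
\end{proof}

\subsection{Comparison with existing methods}
\noindent
{\bf Partial rejection sampling:} Parts (i)--(iii) of Theorem~\ref{thm:main} correspond to the three parts of Theorem~1 of \citet{MK19}. Their parallel bound $O(\log(1/r))$ already charges only $O(1)$ time per iteration. Our gain comes from not performing the sweeps one after another. The range of intensities is also larger. For the square grid in the plane, their proof requires $3\e q\Delta\le1$, with $\Delta=14$ and the estimate $q\le1-\e^{-4\kappa_0/\pi}$. This allows $\kappa_0$ up to about $0.007$, and their simulations suggest that $0.25$ is attainable. In our case the row sums of $A$ are at most $2^d\kappa_0$. So Lemma~\ref{lem:mix}(b) covers every repulsive interaction with $\kappa_0<\e/2^d$, which is about $0.68$ in the plane.

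\medskip\noindent
{\bf Samplers based on spatial mixing:} By Lemma~\ref{lem:mix}(a), Theorem~\ref{thm:main} applies under the SSM hypothesis used by \citet{AGPP23}. Part (ii) removes the logarithmic factors from their bound for general potentials. Their general algorithm takes the SSM constants as input, whereas a poor choice of our $\ell$ and $M$ affects only the running time. The order in (ii) is optimal. Indeed, if $\alpha$ is the reference intensity, then $\mu$ has intensity $\alpha\pi_\alpha\ge\alpha\exp(-3^d\lambda)$ by \eqref{eq:interp}, so the output has $\Theta(r^{-d})$ points on average.

\medskip\noindent
{\bf Distributed samplers:} For discrete spin systems with SSM, \citet{FY18} and \citet{FJY23} give exact samplers that use polylogarithmically many rounds of communication between neighbours in a general graph. That model restricts communication and does not charge for local computation. Parts (iii) and (iv) make no claim about it.

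\section{Explicit Ranges of Intensity}
\label{sec:ex}
\noindent
{\bf Hard-core and Strauss processes:} Let $\phi\ge0$ be a translation invariant potential of finite range. Let $\widehat\psi$ be the Fourier transform of $\psi=1-\e^{-\phi}$, normalized so that $\widehat\psi(0)=\int\psi$, and put $\lambda_{\rm spec}=1/\sup(-\widehat\psi)\in(0,\infty]$. Building on \citet{KKO13}, \citet[Theorem~1.7]{GJMPPS26} prove that $\phi$ has SSM up to every $\lambda<\lambda_{\rm spec}$. By Lemma~\ref{lem:mix}(a), Theorem~\ref{thm:main} holds whenever $2^d\kappa_0/\mathsf v_d<\lambda_{\rm spec}$.

For the hard-core potential of range one, their Table~1 gives $\mathsf v_d\lambda_{\rm spec}\approx7.559$ for $d=2$ and $\mathsf v_d\lambda_{\rm spec}\approx11.604$ for $d=3$. Passing to the Strauss process multiplies $\psi$ by $1-\gamma$. So Theorem~\ref{thm:main} applies when
\[
(1-\gamma)\kappa_0\le1.88\quad(d=2),\qquad(1-\gamma)\kappa_0\le1.45\quad(d=3).
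\]

\noindent
{\bf PSM models and area-interaction processes:} Here $A_{11}=A_{22}=0$, $A_{12}=2^d\kappa_0^{(2)}$ and $A_{21}=2^d\kappa_0^{(1)}$. By Lemma~\ref{lem:mix}(b), Theorem~\ref{thm:main} applies when
\[
\sqrt{\kappa_0^{(1)}\kappa_0^{(2)}}<\e/2^d .
\]
Either intensity may thus be arbitrarily large, provided that the other is small enough.

\section{Conclusion}
\label{sec:con}
Under strong spatial mixing, a finite-range repulsive Gibbs process can be sampled exactly in linear expected time on one processor, in expected time $O(\log^*(1/r))$ with one processor per cell, and in constant expected time with slightly more processors. The mixing thresholds come from earlier work, apart from their extension to several types. What is new is the sampler and its running times. The constants in our bounds are very large, so the result concerns asymptotic complexity, and we do not claim an advantage in practice. We do not know whether constant expected time is possible with only $O(r^{-d})$ processors.

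\end{document}
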